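\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\scal}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pinf}{{+\infty}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

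\title{\sffamily PARALLEL SPLITTING OF COUPLED MONOTONE\\
INCLUSIONS WITH UNCOORDINATED PARAMETERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parallel splitting method of Attouch, Brice\~no-Arias, and Combettes
is known to converge when the discrepancies $\eta_n$ between the
parameters of the agents are summable. We show that
$\sum\eta_n^2<\pinf$ suffices for general cocoercive couplings, and that
$\sum\eta_n^2/n<\pinf$ suffices for convex minimization problems. Both
conditions are optimal among decreasing tolerances in Hilbert spaces.
For convex minimization in finite dimension, no coordination is needed:
with arbitrary uniformly positive and bounded metrics, and with
essentially cyclic activation of the agents, the orbits have finite
length and converge to a solution. Neither coercivity nor the
Kurdyka--\L ojasiewicz property is assumed.
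\end{abstract}

\section{Problem statement}
\label{sec:1}

We study how much the agents in a parallel splitting method must agree on
their parameters. In the simplest case, two agents look for a pair
$(x_1,x_2)$ such that $0\in A_ix_i+B_i(x_1,x_2)$ for $i\in\{1,2\}$, and
agent $i$ iterates
\begin{equation}
\label{e:two}
x_{i,n+1}=x_{i,n}+\theta_{i,n}\Big(J_{\gamma_{i,n}A_i}\big(x_{i,n}
-\gamma_{i,n}B_i(x_{1,n},x_{2,n})\big)-x_{i,n}\Big)
\end{equation}
with its own step size $\gamma_{i,n}$ and relaxation parameter
$\theta_{i,n}$. Attouch, Brice\~no-Arias, and Combettes
\cite[Theorem~2.6]{ABC} proved weak convergence, for any number of agents,
when the step sizes and the relaxation parameters differ from common
values by summable amounts. For \eqref{e:two}, this implies that
\begin{equation}
\label{e:gap}
\eta_n=|\theta_{1,n}\gamma_{1,n}-\theta_{2,n}\gamma_{2,n}|
\end{equation}
is summable. Later variable metric results are also of $\ell^1$ type.
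They require the metrics to have summable one-sided variation
\cite{CV,CTZ} or, in minimization problems, to approach multiples of the
identity at a summable rate \cite{BoPr,Salzo}. Greater freedom is available
with random activation of the agents \cite{CP}, or with a different
algorithm involving a global projection step \cite{CE}. In
finite-dimensional minimization problems, it is also available under the
Kurdyka--\L ojasiewicz property \cite{ABS,BST,CPR}. However, this property
can fail for smooth convex functions on the plane \cite{BDLM,BP}, and so can
the convergence of the iterates of exact alternating minimization
\cite{BP}.

One would like to drop the coordination requirement altogether. We
determine when this is possible and, in Hilbert spaces, what must replace
it. In terms of \eqref{e:gap}, the results are as follows.
\begin{center}
\begin{tabular}{lllll}
Problem&Space&Requirement&Convergence&Optimality\\ \hline
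inclusion&Hilbert&$\sum\eta_n^2<\pinf$&Theorem~\ref{t:1}&
Theorem~\ref{t:4}\ref{t:4i}\\
minimization&Hilbert&$\sum\eta_n^2/(n+1)<\pinf$&Theorem~\ref{t:2}&
Theorem~\ref{t:4}\ref{t:4ii}\\
minimization&Euclidean&none&Theorem~\ref{t:3}&
\end{tabular}
\end{center}
The setting is that of \cite[Problem~1.1]{ABC}, except that $m=1$ is
allowed.

\begin{problem}
\label{prob:1}
Let $\HH=\HH_1\oplus\cdots\oplus\HH_m$ be a direct sum of real Hilbert
spaces and let $\beta>0$. For every $i\in\{1,\ldots,m\}$, let
$A_i\colon\HH_i\to2^{\HH_i}$ be maximal monotone and let
$B_i\colon\HH\to\HH_i$. Set $A\colon x\mapsto A_1x_1\times\cdots\times
A_mx_m$ and suppose that $B\colon x\mapsto(B_ix)_{1\leq i\leq m}$ is
$\beta$-cocoercive, that is,
\begin{equation}
(\forall x\in\HH)(\forall y\in\HH)\quad
\scal{x-y}{Bx-By}\geq\beta\|Bx-By\|^2.
\end{equation}
The task is to find a point in $Z=\{x\in\HH\mid0\in Ax+Bx\}$, which is
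assumed to be nonempty.
\end{problem}

Section~\ref{sec:2} contains the algorithm and the extension of
\cite[Theorem~2.6]{ABC}. Minimization problems are treated in
Section~\ref{sec:3}, where the finite-dimensional result is derived from an
inequality on the growth of convex hulls. In Section~\ref{sec:4}, we
construct the divergent orbits that establish optimality, and we indicate
what remains open.

\medskip\noindent{\bfseries Notation.}
The resolvent of $A$ is $J_A=(\Id+A)^{-1}$, and $\Gamma_0(\HH)$ is the
class of proper lower semicontinuous convex functions on $\HH$. We write
$\PP_\varepsilon(\HH)$ for the set of bounded self-adjoint operators $U$
such that $U\succcurlyeq\varepsilon\Id$. If $U\in\PP_\varepsilon(\HH)$,
$\varepsilon>0$, and $A$ is maximal monotone, then $J_{UA}$ is defined
everywhere and nonexpansive for the scalar product
$\scal{U^{-1}\cdot}{\cdot}$ \cite[Section~3.3]{CV}. ``Decreasing'' is
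meant in the wide sense. The letters $c$ and $C$ denote strictly positive
constants which do not depend on the iteration indices and may change from
line to line. We use freely the following fact: if nonnegative sequences
satisfy $V_{n+1}\leq(1+\xi_n)V_n-\zeta_n$ and $\sum\xi_n<\pinf$, then
$(V_n)$ converges and $\sum\zeta_n<\pinf$. Background on monotone operators
and convex analysis can be found in \cite{BC}.

\section{Algorithm}
\label{sec:2}

Each agent selects its own relaxation parameter $\theta_{i,n}$ and its own
metric $U_{i,n}$. Ordinary step sizes correspond to
$U_{i,n}=\gamma_{i,n}\Id$.

\begin{algorithm}
\label{algo:1}
Fix $\varepsilon\in\left]0,1\right[$ and $x_0\in\HH$. For every $n\in\NN$
and $i\in\{1,\ldots,m\}$, set
\begin{equation}
x_{i,n+1}=x_{i,n}+\theta_{i,n}\Big(J_{U_{i,n}A_{i,n}}\big(x_{i,n}-
U_{i,n}(B_{i,n}x_n+b_{i,n})\big)+a_{i,n}-x_{i,n}\Big),
\end{equation}
under the following conditions.
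\begin{enumerate}
\item\label{c:1}
$U_{i,n}\in\PP_\varepsilon(\HH_i)$, $\theta_{i,n}\geq\varepsilon$, and
$\theta_{i,n}+\|U_{i,n}\|/(2\beta)\leq2-\varepsilon$.
\item\label{c:2}
$A_{i,n}\colon\HH_i\to2^{\HH_i}$ is maximal monotone and, for every
$\rho>0$,
$\sum_n\sup_{\|y\|\leq\rho}\|J_{U_{i,n}A_{i,n}}y-J_{U_{i,n}A_i}y\|<\pinf$.
\item\label{c:3}
$B_{i,n}\colon\HH\to\HH_i$ and
$\sum_n\sup_{x\in\HH}\|B_{i,n}x-B_ix\|/(1+\|x\|)<\pinf$.
\item\label{c:4}
$\sum_n\|a_{i,n}\|<\pinf$ and $\sum_n\|b_{i,n}\|<\pinf$.
\end{enumerate}
\end{algorithm}

Define on $\HH$ the block diagonal operators
$\Theta_n=\diag(\theta_{i,n}\Id)$ and $U_n=\diag(U_{i,n})$, and set
\begin{equation}
\label{e:DG}
D_n=\Theta_nU_n\quad\text{and}\quad
G_n\colon x\mapsto U_n^{-1}\big(x-J_{U_nA}(x-U_nBx)\big).
\end{equation}
Then $G_n$ vanishes on $Z$ and
\begin{equation}
\label{e:incl}
(\forall x\in\HH)\quad G_nx-Bx\in A(x-U_nG_nx).
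\end{equation}
We let $\widetilde G_n$ be the operator obtained from $G_n$ by replacing
each $A_i$ with $A_{i,n}$. Coordination will be measured on the products
$D_n$ only.

\begin{definition}
\label{d:tol}
A sequence $(\eta_n)$ is a \emph{tolerance} for $(D_n)$ if there exist
$\omega>0$, numbers $\sigma_n\in[\omega,1/\omega]$, operators
$W_n\in\PP_\omega(\HH)$, and a summable sequence $(\chi_n)$ in
$\left[0,\pinf\right[$ such that
\begin{equation}
(\forall n\in\NN)\quad W_{n+1}\preccurlyeq(1+\chi_n)W_n\quad\text{and}
\quad\|W_nD_n-\sigma_n\Id\|\leq\eta_n.
\end{equation}
In this case $\sup_n\|W_n\|<\pinf$, and we set
$V_n(z)=1+\scal{W_n(x_n-z)}{x_n-z}$ for $z\in\HH$.
\end{definition}

For instance, \eqref{e:gap} is a tolerance for \eqref{e:two}, with
$W_n\equiv\Id$. We need three lemmas.

\begin{lemma}
\label{l:1}
In Algorithm~\ref{algo:1}, let $x$ and $z$ be in $\HH$ and set
$u=\widetilde G_nx-\widetilde G_nz$. Then
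$\scal{u}{2(x-z)-D_nu}\geq\varepsilon^2\|u\|^2$.
\end{lemma}
\begin{proof}
Set $v=Bx-Bz$. The analogue of \eqref{e:incl} for $\widetilde G_n$,
monotonicity, and cocoercivity give
\begin{align*}
0\leq\scal{u-v}{x-z-U_nu}
&\leq\scal{u}{x-z}-\scal{u}{U_nu}-\beta\|v\|^2+\scal{v}{U_nu}\\
&\leq\scal{u}{x-z}-\scal{u}{U_nu}+\|U_nu\|^2/(4\beta).
\end{align*}
Since $\|U_{i,n}u_i\|^2\leq\|U_{i,n}\|\scal{u_i}{U_{i,n}u_i}$,
condition~\ref{c:1} yields
$2\scal{u}{x-z}\geq\sum_i(\theta_{i,n}+\varepsilon)\scal{u_i}{U_{i,n}u_i}
\geq\scal{u}{D_nu}+\varepsilon^2\|u\|^2$.
\end{proof}

\begin{lemma}
\label{l:2}
Let $(\eta_n)$ be a tolerance for a bounded sequence $(D_n)$ and let
$z\in\HH$. Suppose that $x_{n+1}=x_n-D_nu_n+e_n$, where
$\|u_n\|\leq C(1+\|x_n-z\|)$ and $\sum_n\|e_n\|/(1+\|x_n-z\|)<\pinf$.
Then there is a summable sequence $(\xi_n)$ such that $V_n=V_n(z)$
satisfies
\begin{equation}
\label{e:energy}
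V_{n+1}\leq(1+\xi_n)V_n-\sigma_n\scal{u_n}{2(x_n-z)-D_nu_n}
+C\eta_n\|u_n\|\sqrt{V_n}.
\end{equation}
\end{lemma}
\begin{proof}
Set $p=x_n-z-D_nu_n$ and $q=2(x_n-z)-D_nu_n$. Then
$\|p\|+\|q\|\leq C\sqrt{V_n}$ and
\[
1+\scal{W_np}{p}=V_n-\scal{W_nD_nu_n}{q}
\leq V_n-\sigma_n\scal{u_n}{q}+\eta_n\|u_n\|\,\|q\|.
\]
On the other hand, $x_{n+1}-z=p+e_n$, and hence
\[
V_{n+1}\leq1+\scal{W_np}{p}+C\big(\chi_n\|p\|^2+\|p\|\,\|e_n\|
+\|e_n\|^2\big).
\]
The last term is at most $\xi_nV_n$, with $(\xi_n)$ summable.
\end{proof}

The next lemma is the variable metric form of Opial's argument; see
\cite[Section~3.2]{CV}.

\begin{lemma}
\label{l:3}
Suppose that $(U_n)$ is bounded, that $G_nx_n\to0$, and that $(V_n(z))$
converges for every $z\in Z$. Then $(x_n)$ converges weakly to a point
in $Z$.
\end{lemma}
\begin{proof}
The sequence $(x_n)$ is bounded. Set $y_n=x_n-U_nG_nx_n$. Then
$y_n-x_n\to0$ and, by \eqref{e:incl},
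$(A+B)y_n\ni G_nx_n+By_n-Bx_n\to0$. Since $A+B$ is maximal monotone, every
weak sequential cluster point of $(x_n)$ is in $Z$. The positive operators
$W_n/\prod_{k<n}(1+\chi_k)$ decrease, so $(W_n)$ converges pointwise to
some $W\in\PP_\omega(\HH)$. If $z$ and $z'$ are two weak sequential cluster
points, the convergence of $V_n(z)-V_n(z')$ implies that of
$\scal{x_n}{W(z-z')}$. Hence $\scal{z-z'}{W(z-z')}=0$ and $z=z'$.
\end{proof}

We can now prove the first convergence theorem. The way in which the term
$\eta_n\|u_n\|$ is absorbed goes back to the relative error analysis of the
proximal point algorithm by Han and He \cite{HH}.

\begin{theorem}
\label{t:1}
Let $(x_n)$ be generated by Algorithm~\ref{algo:1}, and suppose that
$(D_n)$ has a tolerance such that $\sum_n\eta_n^2<\pinf$. Then $(x_n)$
converges weakly to a solution to Problem~\ref{prob:1}.
\end{theorem}
\begin{proof}
Let $z\in Z$ and set $u_n=\widetilde G_nx_n-\widetilde G_nz$. Since
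$G_nz=0$ and $(z-U_nBz)$ is bounded, condition~\ref{c:2} gives
$\sum_n\|\widetilde G_nz\|<\pinf$. The resolvents $J_{U_{i,n}A_{i,n}}$ have
a common Lipschitz constant. Therefore $x_{n+1}=x_n-D_nu_n+e_n$, where
\[
\|e_n\|\leq C\|\widetilde G_nz\|+C\sum_{i=1}^m\big(\|B_{i,n}x_n-B_ix_n\|
+\|a_{i,n}\|+\|b_{i,n}\|\big).
\]
Lemma~\ref{l:1} implies that $\|u_n\|\leq2\varepsilon^{-2}\|x_n-z\|$. In
view of conditions~\ref{c:3} and \ref{c:4}, Lemma~\ref{l:2} applies and,
combined with Lemma~\ref{l:1}, it yields
\[
V_{n+1}\leq(1+\xi_n)V_n-\omega\varepsilon^2\|u_n\|^2
+C\eta_n\|u_n\|\sqrt{V_n}
\leq(1+\xi_n+C\eta_n^2)V_n-\frac{\omega\varepsilon^2}{2}\|u_n\|^2.
\]
Thus $(V_n(z))$ converges and $\widetilde G_nx_n\to0$. Since $(x_n)$ is
bounded, condition~\ref{c:2} gives $G_nx_n\to0$, and we conclude with
Lemma~\ref{l:3}.
\end{proof}

\begin{remark}
Theorem~\ref{t:1} contains \cite[Theorem~2.6]{ABC}. In the notation used
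there, take $U_{i,n}=\gamma_n\Id$, $\theta_{i,n}=1-\lambda_{i,n}$,
$W_n=\Id$, and $\sigma_n=\gamma_n(1-\lambda_n)$. The hypothesis
$\sum_n|\lambda_{i,n}-\lambda_n|<\pinf$ is then weakened to
$\sum_n|\lambda_{i,n}-\lambda_n|^2<\pinf$. Moreover, the step sizes of
different agents need not be close, provided the relaxation parameters
compensate. The weak convergence statement of \cite[Theorem~4.1]{CV} is
recovered with $m=1$ and $\eta_n\equiv0$, by taking for $W_n$ the inverse
of the metric used there.
\end{remark}

\section{The variational case}
\label{sec:3}

\subsection{Problem formulation and algorithm}

The following problem contains \cite[Problem~6.1]{ABC}. By the
Baillon--Haddad theorem, it is an instance of Problem~\ref{prob:1} with
$A_i=\partial f_i$ and $B_i=\nabla_ih$.

\begin{problem}
\label{prob:2}
For every $i\in\{1,\ldots,m\}$, let $f_i\in\Gamma_0(\HH_i)$. Let
$h\colon\HH\to\RR$ be convex and differentiable, with a
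$\beta^{-1}$-Lipschitz gradient. The task is to minimize
$F\colon x\mapsto\sum_{i=1}^mf_i(x_i)+h(x)$, whose set of minimizers $Z$ is
assumed to be nonempty.
\end{problem}

We now allow agents to be idle, and we collect all the errors in a single
term.

\begin{algorithm}
\label{algo:2}
Fix $\varepsilon\in\left]0,1\right[$, an integer $P\geq1$, and
$x_0\in\HH$. For every $n\in\NN$ and $i\in\{1,\ldots,m\}$, set
\begin{equation}
y_{i,n}=J_{U_{i,n}\partial f_i}\big(x_{i,n}-U_{i,n}\nabla_ih(x_n)\big)
\quad\text{and}\quad
x_{i,n+1}=x_{i,n}+\theta_{i,n}(y_{i,n}-x_{i,n})+e_{i,n},
\end{equation}
under the following conditions.
\begin{enumerate}
\item
$U_{i,n}\in\PP_\varepsilon(\HH_i)$, $\|U_{i,n}\|\leq1/\varepsilon$,
$\theta_{i,n}\in\{0\}\cup[\varepsilon,1]$, and
$\theta_{i,n}\|U_{i,n}\|\leq2\beta(1-\varepsilon)$.
\item\label{c:P}
For each $i$, any $P$ consecutive indices $n$ include one such that
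$\theta_{i,n}\neq0$.
\item
$\|e_n\|\leq\alpha_n$, where $(\alpha_n)$ is a decreasing summable sequence
in $\left]0,\pinf\right[$.
\end{enumerate}
\end{algorithm}

With the notation \eqref{e:DG}, we set
\begin{equation}
u_n=G_nx_n=U_n^{-1}(x_n-y_n)\quad\text{and}\quad
\ell_n=\|D_nu_n\|+\alpha_n.
\end{equation}
Thus $\|x_{n+1}-x_n\|\leq\ell_n$ and
$u_{i,n}-\nabla_ih(x_n)\in\partial f_i(y_{i,n})$. The iterates need not lie
in $\dom F$, so the descent property is stated for nearby points.

\begin{lemma}
\label{l:4}
There exist $c$ and $C$, depending only on $(\beta,\varepsilon,P)$, with
the following property. For all $k\leq j$ and $p\in\dom F$, there is a point
$q$ such that $\|q-x_j\|\leq C(\|p-x_k\|+\alpha_k)$ and
\begin{equation}
\label{e:descent}
F(q)+c\sum_{n=k}^{j-1}\ell_n^2\leq
F(p)+C\|p-x_k\|^2+C\sum_{n=k}^{j-1}\alpha_n^2.
\end{equation}
\end{lemma}
\begin{proof}
Set $q_k=p$ and, for $n\geq k$, $q_{n+1}=q_n+\Theta_n(y_n-q_n)$ and
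$d_n=x_n-q_n$. Then $d_{n+1}=(\Id-\Theta_n)d_n+e_n$. With
$\varrho=(1-\varepsilon)^{1/P}$, condition~\ref{c:P} gives
$\|d_n\|\leq C\varrho^{n-k}\|d_k\|+C\sum_{t=k}^{n-1}\varrho^{n-1-t}\alpha_t$.
Hence, using Young's convolution inequality for the second estimate,
\begin{equation}
\label{e:d}
\|d_j\|\leq C(\|d_k\|+\alpha_k)\quad\text{and}\quad
\sum_{n=k}^{j-1}\|d_n\|^2\leq C\|d_k\|^2+C\sum_{n=k}^{j-1}\alpha_n^2.
\end{equation}
Set $v=q_{n+1}-q_n=-D_nu_n+\Theta_nd_n$. By convexity,
\[
f_i(q_{i,n+1})-f_i(q_{i,n})\leq\theta_{i,n}\big(f_i(y_{i,n})-f_i(q_{i,n})
\big)\leq\scal{u_{i,n}-\nabla_ih(x_n)}{v_i}.
\]
We sum over $i$ and apply the descent lemma to $h$. Since
$\|\Theta_nu_n\|\leq\|D_nu_n\|/\varepsilon$ and
$2\beta\scal{u_n}{D_nu_n}\geq(1+\varepsilon)\|D_nu_n\|^2$, we obtain
\begin{align*}
F(q_{n+1})-F(q_n)
&\leq\scal{u_n+\nabla h(q_n)-\nabla h(x_n)}{v}+\|v\|^2/(2\beta)\\
&\leq-\frac{\varepsilon}{2\beta}\|D_nu_n\|^2
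+C\|d_n\|\big(\|D_nu_n\|+\|d_n\|\big)\\
&\leq-c\ell_n^2+C\|d_n\|^2+C\alpha_n^2.
\end{align*}
Summing over $n$ and using \eqref{e:d} proves the claim with $q=q_j$.
\end{proof}

\subsection{Convergence in Hilbert spaces}

The next theorem covers, for instance, discrepancies of order $1/\log n$.

\begin{theorem}
\label{t:2}
Let $(x_n)$ be generated by Algorithm~\ref{algo:2} with $P=1$, and suppose
that $(D_n)$ has a tolerance such that $\sum_n\eta_n^2/(n+1)<\pinf$. Then
$(x_n)$ converges weakly to a solution to Problem~\ref{prob:2}.
\end{theorem}
\begin{proof}
Let $z\in Z$. Since $P=1$, we have $\|u_n\|+\|y_n-x_n\|\leq C\ell_n$. Apply
Lemma~\ref{l:4} with $p=y_k$, use $F(q)\geq F(z)$, and let $j\to\pinf$.
This shows that $R_k=\sum_{n\geq k}\ell_n^2$ is finite and that
\[
cR_k\leq F(y_k)-F(z)+C\ell_k^2+C\sum_{n\geq k}\alpha_n^2.
\]
The subgradient inequality for the functions $f_i$, the convexity of $h$,
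and the descent lemma give
\[
F(y_k)-F(z)\leq\scal{u_k}{y_k-z}+\|y_k-x_k\|^2/(2\beta)
\leq\scal{u_k}{x_k-z}+C\ell_k^2.
\]
Since $(\alpha_n)$ is decreasing,
$\sum_k\sum_{n\geq k}\alpha_n^2=\sum_n(n+1)\alpha_n^2\leq(\sum_n\alpha_n)^2$.
Hence $\scal{u_k}{2(x_k-z)-D_ku_k}\geq cR_k-\zeta_k$ for some summable
nonnegative sequence $(\zeta_k)$. As $V_n=V_n(z)\geq1$, Lemma~\ref{l:2}
provides $c_1>0$ and a summable sequence $(\xi_n)$ such that
\[
V_{n+1}\leq(1+\xi_n)V_n-c_1R_n+C\eta_n\ell_n\sqrt{V_n}.
\]
Set $E_n=V_n+c_1nR_n$. Since $(n+1)R_{n+1}-nR_n=R_n-(n+1)\ell_n^2$,
\[
E_{n+1}\leq(1+\xi_n)E_n-c_1(n+1)\ell_n^2+C\eta_n\ell_n\sqrt{E_n}
\leq\Big(1+\xi_n+\frac{C\eta_n^2}{n+1}\Big)E_n-\frac{c_1}{2}(n+1)\ell_n^2.
\]
Thus $(E_n)$ converges and $\sum_n(n+1)\ell_n^2<\pinf$. It follows that
$nR_n\to0$, that $(V_n(z))$ converges, and that $u_n\to0$. We conclude with
Lemma~\ref{l:3}.
\end{proof}

\subsection{Convergence in Euclidean spaces}

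Without coordination, the Fej\'er-type inequality \eqref{e:energy} is of no
use, and we estimate the length of the orbit directly. Our tool is the
following lemma. Applied to $\phi_k=\scal{\cdot}{x_k}$ and $H_0=\phi_0$ on
the unit ball, it states that any points $x_0,\ldots,x_K$ in $\RR^N$ satisfy
\begin{equation}
\label{e:hull}
\sum_{k=1}^K\operatorname{dist}\big(x_k,\operatorname{conv}
\{x_0,\ldots,x_{k-1}\}\big)\leq\delta\sum_{k=1}^K\|x_k-x_{k-1}\|
+C(N,\delta)\operatorname{diam}\{x_0,\ldots,x_K\}.
\end{equation}
Averaging the growth of a support function over directions, as in Step~2
below, is the mean width technique used for self-contracted curves
\cite{MP,DDDL}; see also \cite{DDD}, and \cite{ST} for arbitrary norms. That
technique relies on normal cones with a uniformly large interior. No such
bound is available here, and we handle flat sets of normals by induction on
the dimension.

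\begin{lemma}
\label{l:5}
For every $N\in\NN$ and $\delta>0$, there exists $C(N,\delta)\geq1$ with
the following property. Let $M$ be a nonempty compact convex subset of the
closed unit ball of $\RR^N$. Let $\phi_0,\ldots,\phi_K$ be affine functions
on $\RR^N$ such that $\phi_k-\phi_{k-1}$ is $\ell_k$-Lipschitz and
$|\phi_k-\phi_{k-1}|\leq\ell_k$ on $M$. Let $H_0\colon M\to\RR$ be convex
with $H_0\geq\phi_0$, and set $H_k=\max\{H_{k-1},\phi_k\}$. Then, for all
$\nu_1,\ldots,\nu_K$ in $M$,
\begin{equation}
\label{e:l5}
\sum_{k=1}^K(H_k-H_{k-1})(\nu_k)\leq\delta\sum_{k=1}^K\ell_k
+C(N,\delta)\sup_M(H_K-H_0).
\end{equation}
\end{lemma}
\begin{proof}
For $N=0$, the sum telescopes. Let $N\geq1$, assume the result in dimension
$N-1$, and set $C'=C(N-1,\delta/4)$ and $\tau=\min\{1/2,\delta/(8C')\}$.
Write $g_k=(H_k-H_{k-1})(\nu_k)$. For an interval $J=\{a+1,\ldots,b\}$, set
\[
\ell(J)=\sum_{k\in J}\ell_k,\quad
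M_J=\operatorname{conv}\{\nu_k\mid k\in J,\ g_k>0\},\quad
\Gamma(J)=\sup_{M_J}(H_b-H_a),
\]
with $\Gamma(J)=0$ if $M_J$ is empty. Call $J$ \emph{flat} if $M_J$ lies
within distance $\tau$ of an affine hyperplane. In Steps~1 and 2 we subtract
$\phi_a$ from all the functions, so that $\phi_a=0$, $H_a\geq0$, and
$|\phi_k|\leq\ell(J)$ on $M$ for $k\in J$.

\emph{Step 1. If $J$ is flat, then}
\begin{equation}
\label{e:flat}
\sum_{k\in J}g_k\leq\frac\delta2\ell(J)+C'\big(\Gamma(J)+2\tau\ell(J)\big).
\end{equation}
We may assume that $M_J\neq\varnothing$. Choose orthonormal coordinates
$\nu=(\nu',\nu'')\in\RR^{N-1}\times\RR$ and $\kappa\in\RR$ such that
$|\nu''-\kappa|\leq\tau$ on $M_J$. Let $\widetilde M$ be the projection of
$M_J$ onto $\RR^{N-1}$. For $a\leq k\leq b$, set
\[
\widetilde\phi_k(\nu')=\phi_k(\nu',\kappa)+\tau\sum_{a<i\leq k}\ell_i
\quad\text{and}\quad
\widetilde H_a(\nu')=\inf\{H_a(\nu',\nu'')\mid(\nu',\nu'')\in M_J\}.
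\]
Then $\widetilde H_a$ is convex on $\widetilde M$ and
$\widetilde H_a\geq0=\widetilde\phi_a$. Set
$\widetilde H_k=\max\{\widetilde H_{k-1},\widetilde\phi_k\}$ for $k\in J$.
For $\nu\in M_J$ and $a\leq j<k\leq b$, the Lipschitz assumption gives
\begin{equation}
\label{e:proj}
0\leq(\widetilde\phi_k-\widetilde\phi_j)(\nu')-(\phi_k-\phi_j)(\nu)
\leq2\tau\sum_{j<i\leq k}\ell_i.
\end{equation}
Hence the new functions satisfy the hypotheses of the lemma on
$\widetilde M$, with constants $2\ell_k$. If $g_k>0$, then $g_k$ is the
smallest of the numbers $(\phi_k-H_a)(\nu_k)$ and $(\phi_k-\phi_j)(\nu_k)$,
$a<j<k$. The left inequality in \eqref{e:proj} therefore yields
$g_k\leq(\widetilde H_k-\widetilde H_{k-1})(\nu_k')$. The right inequality,
with $j=a$, yields
$\widetilde\phi_k(\nu')-H_a(\nu)\leq\Gamma(J)+2\tau\ell(J)$ on $M_J$, whence
$\widetilde H_b-\widetilde H_a\leq\Gamma(J)+2\tau\ell(J)$ on $\widetilde M$.
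Now \eqref{e:flat} follows from the induction hypothesis, applied with an
arbitrary point of $\widetilde M$ at the indices where $g_k=0$.

\emph{Step 2. If $J$ is not flat, then, with
$C''=2\cdot6^NN!\,\tau^{-2N-1}$,}
\begin{equation}
\label{e:fat}
\Gamma(J)\leq\tau\ell(J)+C''\int_M(H_b-H_a).
\end{equation}
We can choose successively $N+1$ points in $M_J$, each at distance more than
$\tau$ from the affine hull of the preceding ones. Hence $M_J$ has volume at
least $\tau^N/N!$. Write $\ell=\ell(J)$. If $k\in J$ and $g_k>0$, then
$H_a(\nu_k)\leq\phi_k(\nu_k)\leq\ell$. By convexity, $H_a\leq\ell$ on $M_J$.
Consequently $-2\ell\leq\phi_k-H_a\leq\ell$ on $M_J$ for every $k\in J$, and
$\Gamma(J)\leq\ell$. Suppose that $\Gamma(J)>\tau\ell$. Then
$(\phi_k-H_a)(\nu)>\tau\ell$ for some $k\in J$ and $\nu\in M_J$. On the set
$(1-\tau/6)\nu+(\tau/6)M_J$, the concavity of $\phi_k-H_a$ gives
\[
H_b-H_a\geq\phi_k-H_a\geq(1-\tau/6)\tau\ell-\tau\ell/3\geq\tau\ell/2.
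\]
Thus $\int_M(H_b-H_a)\geq\ell/C''\geq\Gamma(J)/C''$, which proves
\eqref{e:fat}.

\emph{Step 3.} Singletons are flat. Going from left to right, we can
therefore partition $\{1,\ldots,K\}$ into flat intervals $J_1,\ldots,J_S$
such that, for $s<S$, the interval $J_s^+$ obtained by adding the next index
to $J_s$ is not flat. Set $\Gamma=\sup_M(H_K-H_0)$ and $L=\sum_k\ell_k$. We
have $\Gamma(J_S)\leq\Gamma$ and $\Gamma(J_s)\leq\Gamma(J_s^+)$ for $s<S$.
Each index belongs to at most two of the intervals $J_s^+$, and $M$ has
volume at most $2^N$. Hence \eqref{e:fat} gives
$\sum_s\Gamma(J_s)\leq2\tau L+(1+2^{N+1}C'')\Gamma$. Summing \eqref{e:flat}
over $s$, we obtain
\[
\sum_{k=1}^Kg_k\leq\Big(\frac\delta2+4\tau C'\Big)L
+C'(1+2^{N+1}C'')\Gamma.
\]
Since $4\tau C'\leq\delta/2$, this is \eqref{e:l5}.
\end{proof}

We deduce a criterion for finite length. The sequence is not assumed to be
bounded.

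\begin{proposition}
\label{p:1}
Let $P\geq1$ be an integer, let $C_0\geq1$, and let $z\in\RR^N$. Let $(x_n)$
and $(w_n)$ be sequences in $\RR^N$, let $(\ell_n)$ be a sequence in
$\left]0,\pinf\right[$, and let $(s_n)$ be a decreasing sequence in
$\left[0,\pinf\right[$. Set $r_k=\sum_{n=k}^{k+P-1}\ell_n$ and
$\rho_0=\|x_0-z\|+s_0$. Suppose that, for every $k\in\NN$,
\begin{equation}
\label{e:pa}
\max\{\|x_{k+1}-x_k\|,s_k-s_{k+1}\}\leq\ell_k\leq
C_0\Big(\rho_0+\sum_{n<k}\ell_n\Big),\qquad\|w_k\|\leq C_0r_k,
\end{equation}
and that, for every $j>k$ and every $x\in\{x_j,z\}$,
\begin{equation}
\label{e:pb}
\scal{w_k}{x-x_k}\leq C_0r_k(r_k+s_k-s_j)
-\frac1{C_0}\sum_{n=k}^{j-1}\ell_n^2.
\end{equation}
Then $\sum_n\ell_n\leq C\rho_0$, where $C$ depends only on $(N,P,C_0)$.
\end{proposition}
\begin{proof}
We may assume that $z=0$. Set $\kappa=1/(PC_0^2)$ and fix a multiple $Q$ of
$P$ such that $P/Q\leq\kappa/2$. For $t\in\NN$, set
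\[
L_t=\sum_{n=tQ}^{(t+1)Q-1}\ell_n,\qquad\rho_{t+1}=\rho_t+L_t,\qquad
\lambda_t=L_t/\rho_t.
\]
By \eqref{e:pa}, $\rho_0>0$ and $1+\lambda_t\leq(1+C_0)^Q$. Choose
$k_t\in\{tQ,\ldots,(t+1)Q-P\}$ such that $r_{k_t}\leq PL_t/Q$. Then
$\nu_t=Qw_{k_t}/(C_0PL_t)$ lies in the unit ball. Define
$\phi_n=\scal{\cdot}{x_n}+s_n$. If $j\geq(t+2)Q$, Cauchy--Schwarz gives
$\sum_{n=k_t}^{j-1}\ell_n^2\geq L_{t+1}^2/Q$. Dividing \eqref{e:pb} by
$C_0PL_t/Q$, we therefore get
\begin{equation}
\label{e:margin}
\phi_{k_t}(\nu_t)-\max\{\phi_j(\nu_t),0\}
\geq\kappa\frac{L_{t+1}^2}{L_t}-\frac PQL_t
\geq\kappa\Big(2L_{t+1}-\frac32L_t\Big).
\end{equation}
Now rescale by setting $\psi_t=\phi_{k_t}/\rho_t$. For $t'\geq t+2$, we have
$\psi_{t'}\leq\max\{\phi_{k_{t'}},0\}/\rho_t$. Hence \eqref{e:margin} implies
that
\begin{equation}
\label{e:margin2}
(\forall t'\geq t+2)\quad\psi_t(\nu_t)-\psi_{t'}(\nu_t)\geq
\kappa\Big(2\lambda_{t+1}-\frac32\lambda_t\Big).
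\end{equation}
For an affine function $\phi$, let $\|\phi\|$ be the maximum of $|\phi|$ on
the unit ball; it bounds the Lipschitz constant of $\phi$. We have
$\|\phi_{n+1}-\phi_n\|\leq2\ell_n$ and $\|\phi_{k_t}\|\leq\rho_{t+1}$. Thus
$\|\psi_t\|\leq C$ and
\[
\|\psi_{t+1}-\psi_t\|\leq\frac{2(L_t+L_{t+1})}{\rho_{t+1}}
+\rho_{t+1}\Big(\frac1{\rho_t}-\frac1{\rho_{t+1}}\Big)
\leq3(\lambda_t+\lambda_{t+1}).
\]
Let $T\geq1$. Apply Lemma~\ref{l:5} on the unit ball, with
$\delta=\kappa/48$, to each of the two finite sequences
$(\psi_{T+2},\psi_T,\psi_{T-2},\ldots)$ and $(\psi_{T+1},\psi_{T-1},\ldots)$.
In each case $H_0$ is the first function, and the point attached to $\psi_t$
is $\nu_t$. Adding the two inequalities and using \eqref{e:margin2}, we get
\[
\frac\kappa2\sum_{t=0}^T\lambda_t-2\kappa\lambda_0
\leq\kappa\sum_{t=0}^T\Big(2\lambda_{t+1}-\frac32\lambda_t\Big)
\leq\delta\sum_{t=0}^T\|\psi_{t+2}-\psi_t\|+C
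\leq\frac\kappa4\sum_{t=0}^T\lambda_t+C.
\]
Hence $\sum_t\lambda_t\leq C$, and
$\rho_0+\sum_n\ell_n=\rho_0\prod_t(1+\lambda_t)\leq e^C\rho_0$.
\end{proof}

\begin{theorem}
\label{t:3}
Suppose that $\HH$ has finite dimension $N$ and let $(x_n)$ be generated by
Algorithm~\ref{algo:2}. Then $(x_n)$ converges to a solution to
Problem~\ref{prob:2}, and
\begin{equation}
\label{e:length}
\sum_{n\in\NN}\|x_{n+1}-x_n\|\leq
C\Big(\operatorname{dist}(x_0,Z)+\sum_{n\in\NN}\alpha_n\Big),
\end{equation}
where $C$ depends only on $(N,\beta,\varepsilon,P)$.
\end{theorem}
\begin{proof}
We may discard trivial spaces $\HH_i$, so that $m\leq N$. Let $z$ be the
projection of $x_0$ onto $Z$, set $s_k=\sum_{n\geq k}\alpha_n$, and set
$r_k=\sum_{n=k}^{k+P-1}\ell_n$. Given $k$, choose for each $i$ an index
$n_i\in\{k,\ldots,k+P-1\}$ such that $\theta_{i,n_i}\neq0$, and define
\[
p_k=(y_{i,n_i})_{1\leq i\leq m}\quad\text{and}\quad
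w_k=\big(u_{i,n_i}-\nabla_ih(x_{n_i})+\nabla_ih(p_k)\big)_{1\leq i\leq m}.
\]
Then $w_k\in\partial F(p_k)$. Since
$\|y_{i,n_i}-x_{i,n_i}\|+\|u_{i,n_i}\|\leq C\ell_{n_i}$ and
$\|x_{n_i}-x_k\|\leq r_k$, we have
\begin{equation}
\label{e:pw}
\|p_k-x_k\|+\|w_k\|\leq Cr_k.
\end{equation}
The operators $G_k$ have a common Lipschitz constant and vanish at $z$, so
$\ell_k\leq C\|x_k-z\|+s_0$. This establishes \eqref{e:pa}. Next, let $j>k$
and let $q$ be given by Lemma~\ref{l:4} with $p=p_k$. Then
$\|q-x_j\|\leq Cr_k$ and $F(z)\leq F(q)$. For $x\in\{x_j,z\}$, the
subgradient inequality, \eqref{e:pw}, and \eqref{e:descent} therefore yield
\[
\scal{w_k}{x-x_k}\leq F(q)-F(p_k)+Cr_k^2
\leq Cr_k^2+C\sum_{n=k}^{j-1}\alpha_n^2-c\sum_{n=k}^{j-1}\ell_n^2.
\]
Since $\sum_{n=k}^{j-1}\alpha_n^2\leq\alpha_k(s_k-s_j)\leq r_k(s_k-s_j)$, we
obtain \eqref{e:pb}. Proposition~\ref{p:1} now gives \eqref{e:length} and
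$r_k\to0$. Thus $(x_n)$ converges to a point $\overline x$. By \eqref{e:pw},
$p_k\to\overline x$ and $w_k\to0$, whence $0\in\partial F(\overline x)$.
\end{proof}

\subsection{Applications}

\begin{example}[variable metrics]
Let $f\in\Gamma_0(\RR^N)$, let $m=1$, and let $\theta_{1,n}\equiv1$.
Theorem~\ref{t:3} shows that the iteration
$x_{n+1}=J_{U_n\partial f}(x_n-U_n\nabla h(x_n))$ converges to a minimizer of
$f+h$, whenever one exists, for \emph{every} sequence of symmetric matrices
$(U_n)$ with spectra in a fixed compact subset of $\left]0,2\beta\right[$.
For such steps, the summability conditions on the metrics in
\cite{BoPr,CV,Salzo} are thus unnecessary in finite-dimensional convex
minimization.
\end{example}

\begin{example}[block coordinate descent]
Take $P=m$, and set $\theta_{i,n}=1$ if $i\equiv n\pmod m$ and
$\theta_{i,n}=0$ otherwise. Then Algorithm~\ref{algo:2} is the cyclic block
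proximal gradient method. By Theorem~\ref{t:3}, its iterates converge for
every finite-dimensional instance of Problem~\ref{prob:2}, and the same holds
for essentially cyclic orders. To our knowledge, this was previously known
only under additional assumptions, such as the Kurdyka--\L ojasiewicz
property \cite{BST,CPR}.
\end{example}

More generally, that property can be removed from the abstract convergence
principle of \cite{ABS} when the objective is convex.

\begin{corollary}
Let $F\in\Gamma_0(\RR^N)$ have a minimizer, and let $a>0$ and $b>0$. Let
$(x_n)$ be a sequence in $\dom F$ such that, for every $n$, there exists
$w_n\in\partial F(x_{n+1})$ with
\[
F(x_{n+1})+a\|x_{n+1}-x_n\|^2\leq F(x_n)\quad\text{and}\quad
\|w_n\|\leq b\|x_{n+1}-x_n\|.
\]
Then $(x_n)$ has finite length and converges to a minimizer of $F$.
\end{corollary}
\begin{proof}
Let $z$ be a minimizer and set $\ell_n=\|x_{n+1}-x_n\|$. If some $\ell_n$
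vanishes, the sequence is eventually constant and equal to a minimizer.
Otherwise, we apply Proposition~\ref{p:1} with $P=1$ and $s_n\equiv\ell_0$.
For $k\geq1$, $a\ell_k^2\leq F(x_k)-F(z)\leq b\ell_{k-1}\|x_k-z\|$, which
gives \eqref{e:pa}. For $j>k$ and $x\in\{x_j,z\}$,
\[
\scal{w_k}{x-x_k}\leq b\ell_k^2+F(x_j)-F(x_{k+1})
\leq(a+b)\ell_k^2-a\sum_{n=k}^{j-1}\ell_n^2,
\]
which gives \eqref{e:pb}. Hence $\sum_n\ell_n<\pinf$, and the limit is a
minimizer because $w_n\to0$.
\end{proof}

\section{Optimality of the tolerances}
\label{sec:4}

We consider two agents with $A_1=A_2=0$, no errors, and the common constant
step size $3\beta/2$, that is,
\begin{equation}
\label{e:simple}
x_{i,n+1}=x_{i,n}-\frac{3\beta}{2}\theta_{i,n}B_ix_n,\quad\text{where}
\quad\theta_{i,n}\in\Big[\frac13,1\Big]\;\;\text{and}\;\;
\Big|\theta_{i,n}-\frac23\Big|\leq\eta_n.
\end{equation}
These parameters are admissible in Algorithms~\ref{algo:1} and \ref{algo:2},
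and $(\eta_n)$ is a tolerance, with $W_n\equiv2\Id/(3\beta)$ and
$\sigma_n\equiv2/3$.

\begin{theorem}
\label{t:4}
Let $(\eta_n)$ be a decreasing sequence in $\left]0,\pinf\right[$.
\begin{enumerate}
\item\label{t:4i}
If $\sum_n\eta_n^2=\pinf$, then some instance of Problem~\ref{prob:1} has an
unbounded orbit of the form \eqref{e:simple}.
\item\label{t:4ii}
If $\sum_n\eta_n^2/(n+1)=\pinf$, then some instance of Problem~\ref{prob:2}
has an unbounded orbit of the form \eqref{e:simple}.
\end{enumerate}
\end{theorem}

Hence, for a decreasing sequence $(\eta_n)$, the conditions of
Theorems~\ref{t:1} and \ref{t:2} are necessary and sufficient for convergence
on all problems and for all parameters with that tolerance. Taking $(\eta_n)$
constant in \ref{t:4ii} also shows that Theorem~\ref{t:3} fails in infinite
dimension. In both proofs we may, and do, assume that $\eta_n\leq1/3$.

\subsection{Cocoercive coupling}

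We prescribe an orbit and then extend the operator, a device used in
\cite{GL}; see also \cite{BT}. The orbit is a slowly travelling bump whose
mass oscillates between the two agents. At speed $t_n$ its norm loses a
fraction of order $t_n^2$ per iteration, while well-timed discrepancies let
it gain a fraction of order $\eta_nt_n$.

\begin{proof}[Proof of Theorem~\ref{t:4}\ref{t:4i}]
\emph{Step 1: a curve.} Let $\HH=L^2(\RR)$, $\HH_1=L^2(\{\cos>0\})$, and
$\HH_2=L^2(\{\cos<0\})$. Let $S$ equal $\Id$ on $\HH_1$ and $-\Id$ on
$\HH_2$. Set $\psi=1/(\sqrt2\cosh)$ and $Y(\tau)=\psi(\cdot-\tau)$. We have
$|\psi'|\leq\psi$, $|\psi^{(j)}|\leq C_j\psi$, and
$\psi(\cdot+t)\leq e^{|t|}\psi$. Moreover, $\|Y(\tau)\|=1$ and, for $u>0$,
\begin{equation}
\label{e:kernel}
\scal{Y(\tau)}{Y(\tau+u)}=\varkappa(u)=\frac u{\sinh u},\qquad
-\varkappa'(u)=\Big(\coth u-\frac1u\Big)\varkappa(u)
\geq c\min\{u,1\}\varkappa(u).
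\end{equation}
The function $\vartheta(\tau)=\scal{SY(\tau)}{Y'(\tau)}$ is smooth and
$2\pi$-periodic, and $|\vartheta|\leq1$. It is not identically zero, since it
is half the derivative of $\scal{SY}{Y}$, which is strictly positive at $0$
and strictly negative at $\pi$. Let $\overline\vartheta>0$ be the mean of
$\vartheta^2$ and set $K=2/\overline\vartheta$. Below, $\mu\in\left]0,1/8
\right]$ is a small parameter, and $c$ and $C$ are absolute constants.

\emph{Step 2: the speeds.} Set
\[
b_n=\big(K^2\eta_n^{-2}+\mu^{-4}(n+1)\big)^{-1/2},\qquad t_0=b_0,\qquad
t_{n+1}=(1-\mu)t_n+\mu b_{n+1},
\]
and $\tau_n=\sum_{j<n}t_j$. Then $Kb_n\leq\eta_n$, $b_n\leq t_n\leq\mu^2$,
and
\begin{equation}
\label{e:t}
t_n-t_{n+1}=\mu(t_n-b_n)+\mu(b_n-b_{n+1}).
\end{equation}
The inequality $b_{n+1}^{-2}\geq b_n^{-2}+\mu^{-4}$ gives
$b_n^3\leq4\mu^4(b_n-b_{n+1})$, and we also have
$t_n^3-b_n^3\leq3\mu^4(t_n-b_n)$. Hence $t_n^3\leq4\mu^3(t_n-t_{n+1})$.
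Cauchy's condensation test shows that
$\sum_n\min\{\eta_n^2,1/(n+1)\}=\pinf$, so that $\sum_nb_n^2=\pinf$.
Together with \eqref{e:t}, these facts yield
\begin{equation}
\label{e:sums}
\sum_nt_n^3<\pinf,\qquad\sum_nt_n(t_n-b_n)<\pinf,\qquad\sum_nb_nt_n=\pinf.
\end{equation}
For $k<n$, write $u=\tau_n-\tau_k$ and $\Delta=t_k-t_n$. Then
\begin{equation}
\label{e:three}
\Delta\leq\mu u,\qquad t_k(b_k-b_n)\leq\mu\Delta,\qquad
t_k^2\min\{u,1\}\leq2\mu^2\Delta.
\end{equation}
The first two inequalities follow from \eqref{e:t}. For the third, if
$t_n\geq t_k/2$, then $t_k^2u\leq4\sum_{j=k}^{n-1}t_j^3\leq16\mu^3\Delta$;
otherwise, $t_k^2\leq\mu^2t_k\leq2\mu^2\Delta$.

\emph{Step 3: the orbit.} Set $\zeta_n=Kb_n\vartheta(\tau_n)$ and
$\delta_n=\zeta_nt_n\vartheta(\tau_n)-t_n^2$. Then $|\zeta_n|\leq\eta_n$ and,
for $\mu$ small, $|\delta_n|\leq Kt_n^2\leq1/2$. Define
\[
\rho_n=\prod_{j<n}(1+\delta_j),\qquad x_n=\rho_nY(\tau_n),\qquad
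g_n=(\Id-\zeta_nS)(x_n-x_{n+1}).
\]
The function $\Psi(\tau)=\int_0^\tau(\vartheta^2-\overline\vartheta)$ is
bounded, and
$t_n(\vartheta(\tau_n)^2-\overline\vartheta)=\Psi(\tau_{n+1})-\Psi(\tau_n)
+O(t_n^2)$. Since $(b_n)$ decreases, summation by parts and \eqref{e:sums}
give
\[
\log\rho_n=K\overline\vartheta\sum_{j<n}b_jt_j-\sum_{j<n}t_j^2+O(1)
=\sum_{j<n}b_jt_j+O(1)\to\pinf.
\]
Thus $\|x_n\|\to\pinf$. We claim that, for $\mu$ small and all $k<n$,
\begin{equation}
\label{e:interp}
\scal{x_k}{g_k}\geq\|g_k\|^2\quad\text{and}\quad
I=\scal{x_n-x_k}{g_n-g_k}-\|g_n-g_k\|^2\geq0.
\end{equation}
Granting this, the map $0\mapsto0$, $x_n\mapsto x_n-2g_n$ is nonexpansive. By
the Kirszbraun--Valentine theorem, it extends to a nonexpansive operator
$T\colon\HH\to\HH$. Then $B=(\Id-T)/2$ is $1$-cocoercive, $B0=0$, and
$x_{n+1}=x_n-(\Id-\zeta_nS)^{-1}Bx_n$. This is \eqref{e:simple} with
$\beta=1$, $\theta_{1,n}=2/(3-3\zeta_n)$, and $\theta_{2,n}=2/(3+3\zeta_n)$.

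\emph{Step 4: proof of \eqref{e:interp}.} By Taylor's formula,
$g_n=g_n^1+g_n^2$, where $g_n^1=-\rho_nt_nY'(\tau_n)$ and
$g_n^2=\rho_n\Phi(\tau_n,t_n,b_n)$. Here, with $\zeta=Kb\vartheta(\tau)$ and
$\delta=\zeta t\vartheta(\tau)-t^2$,
\[
\Phi(\tau,t,b)=-t^2\!\int_0^1(1-s)Y''(\tau+st)\,ds
+\zeta tS\!\int_0^1Y'(\tau+st)\,ds-\delta(\Id-\zeta S)Y(\tau+t).
\]
On the convex region $0\leq b\leq t\leq1$, this formula gives
\begin{equation}
\label{e:Phi}
|\Phi|\leq Ct^2Y(\tau)\;\text{pointwise},\qquad
\|\partial_\tau\Phi\|\leq Ct^2,\qquad
\|\partial_t\Phi\|+\|\partial_b\Phi\|\leq Ct,
\end{equation}
as well as $\scal{Y(\tau)}{\Phi}=t^2(1+\|\psi'\|^2/2)+O(t^3)$. Since
$\scal{x_k}{g_k^1}=0$,
$\|g_k\|^2=\rho_k^2(t_k^2\|\psi'\|^2+O(t_k^3))$, and $\|\psi'\|\leq1$, the
first inequality in \eqref{e:interp} holds for $\mu$ small. For the second,
note that \eqref{e:kernel} gives
\begin{equation}
\label{e:main}
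\scal{x_n-x_k}{g_n^1-g_k^1}=-\scal{x_n}{g_k^1}-\scal{x_k}{g_n^1}
=-\rho_n\rho_k\Delta\varkappa'(u)
\geq c\rho_n\rho_k\Delta\min\{u,1\}\varkappa(u).
\end{equation}

Suppose that $u\geq1$. By the pointwise bounds, each of
$|\scal{x_n}{g_k^2}|$, $|\scal{x_k}{g_n^2}|$, and $|\scal{g_n}{g_k}|$ is at
most $C\rho_n\rho_kt_k^2\varkappa(u)$. We expand $I$ and use the first
inequality in \eqref{e:interp} at $k$ and at $n$. By \eqref{e:main} and
\eqref{e:three}, we get $I\geq\rho_n\rho_k\varkappa(u)\Delta(c-C\mu^2)$.

Suppose now that $u\leq1$. Then $|\rho_n/\rho_k-1|\leq Ct_ku$. Hence
$\|x_n-x_k\|\leq C\rho_ku$ and $\|g_n^1-g_k^1\|\leq C\rho_k(\Delta+t_ku)$.
Furthermore, \eqref{e:Phi} and \eqref{e:three} give
\[
\|g_n^2-g_k^2\|\leq C\rho_k\big(t_k^2u+t_k\Delta+t_k(b_k-b_n)\big)
\leq C\rho_k\mu\Delta.
\]
Consequently
$\|g_n-g_k\|^2\leq C\rho_k^2(\Delta^2+t_k^2u^2)\leq C\rho_k^2\mu\Delta u$,
and \eqref{e:main} yields $I\geq\rho_k^2\Delta u(c-C\mu)$. In both cases,
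$I\geq0$ for $\mu$ small.
\end{proof}

\subsection{Gradient coupling}

Here the difference of the two variables follows an unperturbed gradient
method, while their sum drifts along the solution set.

\begin{proof}[Proof of Theorem~\ref{t:4}\ref{t:4ii}]
Set $\overline\eta_k=\eta_{6^{k+1}}$ and
$v_k=\overline\eta_k/\sum_{j\leq k}\overline\eta_j^2$. By condensation,
$\sum_k\overline\eta_k^2=\pinf$. The sequence $(v_k)$ is decreasing and, by
the Abel--Dini theorem, $\sum_kv_k^2<\pinf$ and
$\sum_k\overline\eta_kv_k=\pinf$. Let $(\mathsf e,\mathsf e_0,\mathsf e_1,
\ldots)$ be an orthonormal basis of $\HH_1=\HH_2=\ell^2$. Starting from
$p_0=0$ and $c_0=0$, define
\[
d_k=v_k\big(\sqrt2(\mathsf e_k+\mathsf e_{k+1})+(-1)^k\mathsf e\big),\quad
g_k=6^{-k}d_k,\quad p_{k+1}=p_k-d_k,\quad c_{k+1}=c_k-\scal{g_k}{d_k}.
\]
The affine functions $a_k=c_k+\scal{g_k}{\cdot-p_k}$ satisfy $a_k(p_k)=c_k$
and $a_k(p_{k+1})=c_{k+1}$. We check that $a_j(p_k)\leq c_k$ for all $j$ and
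$k$. If $j>k$, then
$c_k-a_j(p_k)=\sum_{i=k}^{j-1}\scal{g_i-g_j}{d_i}\geq0$, because
$(\|g_i\|)$ is decreasing. If $j\leq k-2$, then
\begin{align*}
c_k-a_j(p_k)=\sum_{i=j+1}^{k-1}\scal{g_j-g_i}{d_i}
&=6^{-j}v_j\Big(2v_{j+1}+\sum_{i=j+1}^{k-1}(-1)^{i-j}v_i\Big)
-5\sum_{i=j+1}^{k-1}6^{-i}v_i^2\\
&\geq6^{-j}(v_jv_{j+1}-v_{j+1}^2)\geq0.
\end{align*}
Therefore $\varphi_0=\sup_ka_k$ is a Lipschitz convex function which
coincides with $a_k$ on the segment $[p_k,p_{k+1}]$, and $g_k$ is a
subgradient of $\varphi_0$ at each point of this segment. The sequences
$(p_k)$ and $(c_k)$ converge, say to $p$ and $c_\infty$, and
$a_k\to c_\infty$ pointwise. Hence $\varphi_0\geq c_\infty=\varphi_0(p)$.

Let $\varphi$ be the Moreau envelope of $\varphi_0$. It is minimized at $p$,
and $\nabla\varphi=\Id-J_{\partial\varphi_0}$ is nonexpansive. Thus
$h\colon(x_1,x_2)\mapsto\varphi(x_1-x_2)$ and $f_1=f_2=0$ define an instance
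of Problem~\ref{prob:2} with $\beta=1/2$. Set $N_k=(6^k-1)/5$ and, for
$N_k\leq n<N_{k+1}$,
\[
\theta_{1,n}=\frac23+(-1)^k\overline\eta_k\quad\text{and}\quad
\theta_{2,n}=\frac23-(-1)^k\overline\eta_k.
\]
Note that $\overline\eta_k\leq\eta_n$ for these $n$. Start \eqref{e:simple}
at $x_0=0$ and set $y_n=x_{1,n}-x_{2,n}$. Then
$y_{n+1}=y_n-\nabla\varphi(y_n)=J_{\partial\varphi_0}y_n$. By induction,
$y_n=p_k-(n-N_k)g_k$ and $\nabla\varphi(y_n)=g_k$ for $N_k\leq n<N_{k+1}$. At
each such iteration, $x_{1,n}+x_{2,n}$ changes by
$-\frac32(-1)^k\overline\eta_kg_k$. Hence
$\scal{x_{1,N_k}+x_{2,N_k}}{\mathsf e}=-\frac32\sum_{j<k}\overline\eta_jv_j
\to-\infty$.
\end{proof}

\subsection{Cocoercive coupling in the plane}

Finally, the variational structure is essential in Theorem~\ref{t:3}.

\begin{example}
\label{ex:plane}
Let $\HH_1=\HH_2=\RR$, let $A=0$, and let $R$ be the rotation through
$\pi/2$. For $K>0$, the operator $B=(\Id+KR)/(1+K^2)$ is $1$-cocoercive. Fix
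$d_1\neq d_2$ in $\left]0,1\right]$, and set $D=\diag(d_1,d_2)$,
$D'=\diag(d_2,d_1)$, and $t=\pi/(2\sqrt{d_1d_2})$. Since
$(DR)^2=(D'R)^2=-d_1d_2\Id$, we have, as $K\to\pinf$,
\[
(\Id-D'B)^{\lfloor tK\rfloor}(\Id-DB)^{\lfloor tK\rfloor}\to
e^{-tD'R}e^{-tDR}=\frac{D'RDR}{d_1d_2}=-\diag(d_2/d_1,d_1/d_2).
\]
The limit has spectral radius greater than $1$. So, for $K$ large, two agents
who exchange their step sizes every $\lfloor tK\rfloor$ iterations generate
an unbounded orbit from a suitable starting point, however close $d_1$ is to
$d_2$.
\end{example}

\begin{remark}
Two questions are not settled here. First, for nonvariational couplings in
finite dimension, Theorem~\ref{t:1} applies and Example~\ref{ex:plane} rules
out constant tolerances, but we have not determined the exact threshold.
Second, Theorems~\ref{t:2} and \ref{t:3} require the errors to have a
decreasing summable majorant. We do not know whether summability alone
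suffices, as it does in Theorem~\ref{t:1}.
\end{remark}

\end{document}
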